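\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\DeclareMathOperator{\sk}{sk}

\begin{document}

\title[Reconstructing Orchard Networks]{A Short Proof of the Reconstruction Theorem for Orchard Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The ancestral profile of a rooted phylogenetic network records how many paths lead from each ancestral vertex to each sampled species. Erd\H{o}s, Semple, and Steel asserted in 2019 that an orchard network is determined by its profile among all networks, and can be recovered from it in polynomial time. As stated this is false, as Bai, Erd\H{o}s, Semple, and Steel later pointed out. We give a short, self-contained proof of the assertion for exactly those orchard networks for which it is true, namely those in which no reticulation is the parent of another. For the remaining orchard networks, we identify and count all networks with the same profile. The proof rests on one observation: as an orchard network is taken apart, the path-count vectors of its current leaves stay linearly independent. As a result, cherries and reticulated cherries need not be distinguished, and no path count is ever recomputed.
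\end{abstract}

\maketitle

\section{Introduction}

When species hybridise or exchange genes, their history is described by a phylogenetic network rather than by a tree~\cite{hus10}. A basic question is which data suffice to determine such a network. One candidate is the `ancestral profile', which gives the number of paths from each interior vertex to each leaf. Under the name `$\mu$-representation', it was used by Cardona et al.\ to distinguish tree-child networks~\cite{car09} and certain tree-sibling networks~\cite{car08}.

Erd\H{o}s, Semple, and Steel~\cite{erd19}, and independently Janssen and Murakami~\cite{jan21}, introduced the much larger class of orchard networks. The main theorem of~\cite{erd19}, Theorem~2.2 there, says that no other network has the same profile as an orchard network, and that the network can be rebuilt from its profile in polynomial time. \emph{This statement is false, so it cannot be proved as printed.} Bai, Erd\H{o}s, Semple, and Steel~\cite{bai21} gave a counterexample containing a `stack', that is, an arc joining two reticulations. They showed that uniqueness does hold for stack-free binary orchard networks, and that two orchard networks with the same profile agree once their stacks are contracted. Later work enriches the profile, either by counting paths to reticulations~\cite{car24, rib26} or by recording in-degrees~\cite{rei24}.

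The proofs in~\cite{bai21, car24, erd19, rei24, rib26} share a plan. Cherries and reticulated cherries are characterised separately in terms of the data. For each kind, a rule for rewriting the data is defined and is shown to match the corresponding reduction of the network. An induction then finishes the argument.

In this paper we keep the induction and dispense with most of the rest. We first contract every arc that leaves a reticulation, after which there is only one kind of reduction. We then let each vertex keep its original vector of path counts throughout. The vectors at the current leaves are no longer unit vectors, but they remain linearly independent, and this is all that is needed. A reduction is recognised by looking up two vectors in a list, and it is carried out by crossing two entries off the list. This one argument proves both theorems of~\cite{bai21} for binary networks, and it gives the running time claimed in~\cite{erd19}. No earlier result on orchard networks is used.

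The next section gives the definitions, a counterexample to the original statement, and the corrected theorem. Section~\ref{prelimsec} contains the linear independence argument. Section~\ref{ordersec}, which is needed only for the algorithm, shows that reductions may be made in any order. The theorem is proved in Section~\ref{proofsec}, and Section~\ref{last} has some closing remarks.

\section{Main Result}

All graphs are finite, all paths are directed, and a single vertex counts as a path. We fix a non-empty finite set $X$.

\noindent {\bf Phylogenetic networks.} A {\em phylogenetic network on $X$} is an acyclic directed graph without parallel arcs that has one {\em root}, of in-degree zero and out-degree two, and in which each other vertex is
\begin{enumerate}[(i)]
\item a {\em leaf}, of in-degree one and out-degree zero;
\item a {\em tree vertex}, of in-degree one and out-degree two; or
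\item a {\em reticulation}, of in-degree two and out-degree one.
\end{enumerate}
The leaves are the elements of $X$, and isomorphisms of networks are required to fix them. If $|X|=1$, the graph with a single vertex also counts as a network. A network is {\em stack-free} if no arc joins two reticulations.

\noindent {\bf Path tuples and ancestral profile.} Let $\cN$ be a phylogenetic network on $X$ with vertex set $V$. The {\em path tuple} of $v\in V$ is the vector $\pi(v)\in {\mathbb Z}^X$ whose $x$-th entry is the number of paths from $v$ to $x$. The {\em ancestral profile} $\Sigma_{\cN}$ is the table with rows $\pi(v)$, for $v\in V-X$, taken up to the order of its rows. A network on $X$ with this profile {\em realises} $\Sigma_{\cN}$. The path tuples of the leaves are the unit vectors, so knowing $\Sigma_{\cN}$ is the same as knowing the multiset
$$\Pi_{\cN}=\{\pi(v): v\in V\}.$$

\noindent {\bf Orchard networks.} Let $a$ and $b$ be distinct leaves with parents $p_a$ and $p_b$. If $p_a=p_b$, then $\{a, b\}$ is a {\em cherry}. It is reduced by deleting $b$ and suppressing $p_a$ (or deleting $p_a$, if it is the root). If $p_b$ is a reticulation and a child of $p_a$, then $\{a, b\}$ is a {\em reticulated cherry}. It is reduced by deleting the arc $(p_a, p_b)$ and suppressing both of its ends. A network is {\em orchard} if some sequence of these {\em cherry reductions} turns it into a single vertex.

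\noindent {\bf A counterexample.} Let $X=\{a, b\}$. Start with the paths $\rho\to u\to v\to a$ and $r\to s\to b$, and add the arcs
$$(\rho, r),\ (u, r),\ (v, s)\ \mbox{ to form $\cN_1$,}\qquad (\rho, s),\ (u, r),\ (v, r)\ \mbox{ to form $\cN_2$.}$$
In both networks, the vertices $\rho, u, v, r, s$ have path tuples
$$(1, 3),\ (1, 2),\ (1, 1),\ (0, 1),\ (0, 1).$$
Reducing $\{a, b\}$ three times shows that $\cN_1$ is orchard. But $\cN_2$ admits no cherry reduction, so it is not isomorphic to $\cN_1$. This refutes~\cite[Theorem~2.2]{erd19}; a two-leaf example of this kind also appears in~\cite{rei24}. The faulty step is~\cite[Lemma~3.3]{erd19}, which would imply that only one non-leaf vertex of $\cN_1$ reaches $b$ without reaching $a$.

\noindent {\bf Skeletons.} For a vertex $w$ of a network $\cN$, let $\overline{w}$ be the first non-reticulation met on walking down from $w$; thus $\overline{w}=w$ unless $w$ is a reticulation. The {\em skeleton} $\sk(\cN)$ has the non-reticulations of $\cN$ as its vertices. It has an arc $(u, \overline{w})$ for each arc $(u, w)$ of $\cN$ such that $u$ is not a reticulation. In other words, we contract every arc leaving a reticulation, and keep any parallel arcs that result. This is a slight variant of the `stack identification' of~\cite{bai21}. Isomorphisms of skeletons are again required to fix $X$.

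\noindent {\bf Main result.} For an integer $m\ge 2$, write $(2m-3)!!=1\cdot 3\cdots (2m-3)$, and set $(-1)!!=1$.

\begin{theorem}
Let $\cN$ be an orchard network on $X$ with vertex set $V$.
\begin{enumerate}[{\rm (i)}]
\item A phylogenetic network $\cM$ on $X$, orchard or not, realises $\Sigma_{\cN}$ if and only if $\sk(\cM)$ is isomorphic to $\sk(\cN)$.

\item Up to isomorphism, exactly $\prod_{i} (2m_i-3)!!$ phylogenetic networks realise $\Sigma_{\cN}$, where $m_1, m_2, \ldots$ are the multiplicities of the distinct vectors in $\Pi_{\cN}$. In particular, $\cN$ is the only one if and only if $\cN$ is stack-free.

\item From $\Sigma_{\cN}$ one can construct $\sk(\cN)$, and hence $\cN$ itself if it is stack-free, in time $O(|X|^3|V|^3)$.
\end{enumerate}
\label{main1}
\end{theorem}

Thus both conclusions of~\cite[Theorem~2.2]{erd19} hold for every stack-free orchard network, and uniqueness fails for every other orchard network.

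Much of Theorem~\ref{main1} is known, and our contribution is chiefly the proof. Uniqueness for stack-free networks is the binary case of~\cite[Theorem~3.1]{bai21}. Part~(i) for orchard $\cM$ is the binary case of~\cite[Theorem~3.2]{bai21}, and (i) is also close to the result of Reichling, van Iersel, and Murakami~\cite{rei24} discussed in Section~\ref{last}. We are not aware of an earlier statement of the count in (ii).

\section{Preliminary Lemmas}
\label{prelimsec}

We work in a class of graphs that contains all skeletons. Let $G$ be an acyclic directed graph, possibly with parallel arcs, with exactly one vertex of in-degree zero, its root. Suppose that each vertex either has out-degree zero, in which case we call it a leaf whatever its in-degree, or has out-degree two. We call $G$ a {\em sum graph} if each vertex $v$ carries a vector $\pi(v)\in {\mathbb Z}^X$ so that
\begin{enumerate}[(S1)]
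\item the vectors of the leaves are distinct and linearly independent, and
\item the vector of a non-leaf is the sum of the vectors at the heads of its two outgoing arcs.
\end{enumerate}
Let $d(v)$ be the in-degree of $v$, except that $d(v)=1$ for the root. The {\em list} of $G$ is the multiset to which each vertex $v$ contributes $d(v)$ copies of $\pi(v)$. The {\em basis} of $G$ is the set of vectors of its leaves.

\begin{lemma}
In a sum graph, no vertex has the same vector as a leaf other than itself. If $a$ and $b$ are distinct leaves, then a vertex has vector $\pi(a)+\pi(b)$ if and only if its children are $a$ and $b$.
\label{key}
\end{lemma}

\begin{proof}
Let $n(v, \ell)$ be the number of paths from a vertex $v$ to a leaf $\ell$. By (S2), $\pi(v)=\sum_{\ell} n(v, \ell)\pi(\ell)$, and so, by (S1), $\pi(v)$ determines every $n(v, \ell)$. Now $\sum_{\ell} n(v, \ell)$ equals one only if $v$ is a leaf, and equals two only if both arcs leaving $v$ end at leaves. Both claims follow.
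\end{proof}

A vertex $p$ of a sum graph $G$ is {\em ripe} if its children are two distinct leaves, at least one of which has in-degree one. To {\em pick} $p$ is to delete the two arcs leaving $p$, together with any child of $p$ that is left without a parent. All remaining vertices keep their vectors, and the result is denoted $G/p$. Note that $p$ is a leaf of $G/p$. We call $G$ {\em reducible} if some sequence of picks turns it into a single vertex.

The next lemma says that picks can be both recognised and performed using only the list and the basis. Tests for the sum of two unit vectors already occur, alongside further conditions, in~\cite{car24, rei24}.

\begin{lemma}
Let $G$ be a sum graph with list $L$ and basis $B$, and let $a$ and $b$ be distinct leaves with vectors $\alpha$ and $\beta$. Then $d(a)=1$ and $a$ and $b$ have a common parent $p$ if and only if
\begin{equation}
\mbox{$\alpha$ occurs exactly once in $L$, and $\alpha+\beta$ occurs in $L$.}
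\label{test}
\end{equation}
In this case $p$ is ripe, and $G/p$ is a sum graph with list and basis
\begin{equation}
L'=L-\{\alpha, \beta\},\qquad B'=\{\gamma\in B\cup \{\alpha+\beta\}: \mbox{$\gamma$ occurs in $L'$}\},
\label{update}
\end{equation}
where one copy of each of $\alpha$ and $\beta$ is removed from $L$.
\label{pick}
\end{lemma}

\begin{proof}
By Lemma~\ref{key}, the vector of a leaf $\ell$ occurs exactly $d(\ell)$ times in $L$, and $\alpha+\beta$ occurs if and only if $a$ and $b$ have a common parent. This proves the equivalence. Picking $p$ deletes one arc into each of $a$ and $b$, makes $p$ a leaf, and deletes just those leaves whose vectors no longer occur. This gives~(\ref{update}). The effect on the leaf vectors is to replace $\alpha$ by $\alpha+\beta$ and possibly to discard $\beta$, which preserves linear independence.
\end{proof}

It remains to connect sum graphs with networks.

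\begin{lemma}
Let $\cN$ be a phylogenetic network on $X$. With path tuples as its vectors, $\sk(\cN)$ is a sum graph whose list is $\Pi_{\cN}$ and whose basis consists of the unit vectors. If $\cN$ is orchard, then $\sk(\cN)$ is reducible.
\label{skeleton}
\end{lemma}

\begin{proof}
The leaves carry the unit vectors, and (S2) holds because $\pi(w)=\pi(\overline{w})$ for all $w$. Let $v$ be a non-root vertex of $\sk(\cN)$. The vertices $w$ with $\overline{w}=v$ are $v$ and, say, $k$ reticulations. They receive $2k+1$ arcs of $\cN$, of which $k$ are contracted, so $d(v)=k+1$. Thus, for every $v$ including the root, $d(v)$ is the number of vertices $w$ with $\overline{w}=v$. Hence the list is $\Pi_{\cN}$.

Now let $\cN'$ be obtained from $\cN$ by reducing a cherry or reticulated cherry $\{a, b\}$, in the notation of the definition. In $\sk(\cN)$, the vertex $p_a$ has children $a$ and $b$, and $d(a)=1$, so $p_a$ is ripe. Up to renaming $p_a$ as $a$, the reduction deletes $a$ and both arcs leaving $p_a$, and then deletes $b$ or suppresses the reticulation $p_b$. So $\sk(\cN')$ and $\sk(\cN)/p_a$ are the same directed graph. Reducibility does not depend on the vectors, and so the last claim follows by induction.
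\end{proof}

\section{Any Order Will Do}
\label{ordersec}

The algorithm will pick whichever ripe vertex it finds first. For cherry reductions, the fact that this is safe was proved in~\cite[Proposition~4.1]{erd19} and in~\cite{jan21}. For picks, the standard commutation argument (compare~\cite{new42}) applies with no cases.

\begin{proposition}
If $p$ is a ripe vertex of a reducible sum graph $G$, then $G/p$ is reducible.
\label{order}
\end{proposition}

\begin{proof}
We use induction on the number of arcs. Choose a ripe vertex $q$ such that $G/q$ is reducible. We may assume that $q\neq p$. Picking a vertex deletes no arc leaving any other vertex and adds no arcs, so each of $p$ and $q$ stays ripe when the other is picked, and $(G/p)/q=(G/q)/p$. The latter graph is reducible by induction, and therefore so is $G/p$.
\end{proof}

\section{Proof of Theorem~\ref{main1}}
\label{proofsec}

We begin with uniqueness for sum graphs.

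\begin{proposition}
Let $G$ and $H$ be sum graphs with the same list and the same basis. If $G$ is reducible, then there is an isomorphism from $G$ to $H$ that preserves vectors.
\label{unique}
\end{proposition}

\begin{proof}
We use induction on the length of the list. If it is one, then both graphs are single vertices with the same vector. Otherwise, choose a ripe vertex $p$ such that $G/p$ is reducible. Let its children have vectors $\alpha$ and $\beta$, the first child having in-degree one. By Lemma~\ref{pick}, (\ref{test}) holds, and so $H$ also has a ripe vertex $q$ whose children have vectors $\alpha$ and $\beta$. By~(\ref{update}), $G/p$ and $H/q$ have the same list and basis, so there is a vector-preserving isomorphism between them. By Lemma~\ref{key}, it maps the leaf $p$ to the leaf $q$, and it matches the leaves with vector $\beta$ if these survive. It therefore extends over the deleted arcs and leaves.
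\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}{\rm (i)} and {\rm (ii)}]
Put $G=\sk(\cN)$. If $\cM$ realises $\Sigma_{\cN}$, then Lemma~\ref{skeleton} and Proposition~\ref{unique} give an isomorphism from $G$ to $\sk(\cM)$. It preserves the unit vectors, so it fixes $X$. Conversely, an isomorphism of skeletons preserves vectors, by (S2), and hence preserves lists. This proves (i).

For (ii), fix a sequence of picks that turns $G$ into a single vertex. Every non-leaf is ripe at some stage, so $G$ has no parallel arcs. Moreover,
\begin{equation}
\mbox{distinct vertices of $G$ have distinct vectors}
\label{distinct}
\end{equation}
(compare~\cite[Lemma~4.4]{bai21}). Indeed, given two vertices, consider the first stage at which one of them is a leaf. Only leaves are ever deleted, so both are still present, and Lemma~\ref{key} applies. It follows that the multiplicities $m_i$ are the numbers $d(v)$.

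A network with skeleton $G$ is obtained by undoing the contractions. That is, at each vertex $v$ with $d(v)\ge 2$, the arcs from the $d(v)$ parents of $v$ are merged two at a time, using $d(v)-1$ reticulations, into a single arc entering $v$. The ways of doing this correspond to the rooted binary trees with $d(v)$ labelled leaves, of which there are $(2d(v)-3)!!$; see~\cite{sem03}. Since $G$ has no parallel arcs, every choice of trees gives a phylogenetic network. An isomorphism between two of these networks preserves path tuples and non-reticulations, so by (\ref{distinct}) it fixes every vertex of $G$. Hence different choices give non-isomorphic networks, and the formula follows from (i). The product equals one precisely when $d(v)\le 2$ for all $v$, that is, precisely when $\cN$ is stack-free.
\end{proof}

\subsection{The algorithm}

The input is $X$ and the profile $\Sigma_{\cN}$ of an orchard network $\cN$.

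\begin{enumerate}[1.]
\item Let $L=\Pi_{\cN}$, and let $B$ be the set of unit vectors.

\item While $L$ has more than one entry:
\begin{enumerate}[(a)]
\item find distinct $\alpha, \beta\in B$ satisfying (\ref{test});
\item record arcs from $\alpha+\beta$ to $\alpha$ and from $\alpha+\beta$ to $\beta$;
\item replace $L$ and $B$ as in (\ref{update}).
\end{enumerate}

\item Return the graph formed by the distinct vectors of $\Pi_{\cN}$ and the recorded arcs, naming each unit vector by its element of $X$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main1}{\rm (iii)}]
By Lemmas~\ref{skeleton} and~\ref{pick} and Proposition~\ref{order}, at every stage $L$ and $B$ are the list and basis of a reducible sum graph obtained from $\sk(\cN)$ by picks. So Step~2(a) succeeds until one vertex is left, and the recorded arcs are exactly the arcs of $\sk(\cN)$. By (\ref{distinct}), naming vertices by their vectors is unambiguous, and so the output is $\sk(\cN)$. If $\cN$ is stack-free, we recover it by inserting one reticulation above each vertex of in-degree two.

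There are fewer than $|V|$ iterations. As $B$ is linearly independent, each iteration examines at most $|X|^2$ pairs. Each pair is tested by one scan of $L$, which has at most $|V|$ vectors of length $|X|$. This makes $O(|X|^3|V|^2)$ additions and comparisons of integers in all. A path is determined by its vertex set, so these integers have $O(|V|)$ bits. The running time is therefore $O(|X|^3|V|^3)$, even when bit operations are counted.
\end{proof}

For the network $\cN_1$ of the counterexample, the algorithm can take $\beta=(0, 1)$ throughout, and $\alpha=(1, 0)$, $(1, 1)$, $(1, 2)$ in turn. It returns the path $\rho\to u\to v\to a$ with an arc from each of $\rho$, $u$, $v$ to $b$. As $d(b)=3$, exactly three networks realise this profile.

\section{Conclusion}
\label{last}

The ancestral profile of an orchard network determines its skeleton among all networks. What the profile loses is exactly the order in which lineages merge within each stack.

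Proposition~\ref{unique} makes no mention of reticulations, and so it also applies when they may have in-degree greater than two (out-degrees still being at most two). Suppose that each path tuple is supplied together with the in-degree of its vertex, as in~\cite{rei24}. The multiplicity of a vector in the list of the skeleton is then the sum of the in-degrees of the network's vertices with that tuple (the root counting as one), less the number of reticulations among them. Cherry reductions are still picks, and a stack-free network is still determined by its skeleton. So the same argument gives the result of~\cite{rei24} that these data encode stack-free orchard networks of this kind.

The encodings in~\cite{car24, rib26} use different data, and we have not reproved them. It would be interesting to know whether linear independence also shortens the case analysis needed for semidirected networks in~\cite{rib26}.

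\end{document}
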